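\documentclass[aps,prl,floatfix,twocolumn]{revtex4}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Geometric Suppression of Heating Rates in Coplanar-Wire Ion Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cooling and cleaning the electrodes of an ion trap weakens the patch potentials that heat the ion.
We show analytically that electrode shape can suppress the heating of a chosen mode by a further factor, which in the patch model is unbounded.
For wires of radius $a$ lying in a plane through the ion, at distance $d$, the field noise normal to that plane scales as $a/d^5$ instead of $d^{-4}$.
With four $1~\mu\text{m}$ diameter wires at $d=150~\mu\text{m}$, it is at least $47$ times lower than above a surface-electrode trap of equal size and surface quality.
A wire grid reaches any suppression while approaching the confinement of the best linear surface-electrode trap.
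Two modes can be suppressed together, but we prove that no electrode shape does this for all three, and that unbounded suppression of one mode makes another noisier.
\end{abstract}

\maketitle

Trapped ions are among the most advanced carriers of quantum information, and their entangling gates rely on a shared mode of motion\cite{CZ:95}.
Large processors call for many small trapping zones\cite{Kielpinski:02}, which bring the ions close to metal.
Fluctuating potentials on that metal heat the motion, at a rate that grows roughly as $d^{-4}$ with decreasing ion-electrode distance $d$\cite{Turchette:00, Brownnutt:15}.
Labaziewicz \emph{et al.} lowered this noise by seven orders of magnitude by cooling surface-electrode traps to $6~\text{K}$, and measured $2.1~\text{quanta/s}$ for $^{88}\text{Sr}^+$ at $d=150~\mu\text{m}$\cite{Labaziewicz:08}.
Ion bombardment later gave a hundredfold reduction at room temperature\cite{Hite:12}.
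The lowest noise we know of at this size is $3.4\times10^{-16}~\text{V}^2/\text{m}^2/\text{Hz}$, or $0.088~\text{quanta/s}$ for $^9\text{Be}^+$ at $2.5~\text{MHz}$, found $152~\mu\text{m}$ above a cryogenic Penning chip\cite{Jain:24}.
Lower values have been reached in much larger traps\cite{Borchert:19}.

Cooling and cleaning act on the sources of noise.
Less has been gained from the coupling between the sources and the ion.
Low, Herskind and Chuang expressed this coupling as a geometric factor\cite{Low:11}.
They found it reduced along the axis of a hole in a sheet, and falling as $d^{-6}$ for transverse motion far from an isolated spheroid.
Simulations predict that a skeleton electrode structure more than halves the heating of a blade trap\cite{Chu:25}, and that a cover can lower tangential noise by about $10\%$\cite{Nadiger:26}.
Joint numerical design of electrodes and pulses lowers predicted gate errors by factors of $5$ to $8$\cite{Morrison:26}.
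These studies leave open how far geometry can suppress the noise when the confinement must be preserved.

In this Letter, we answer that question within the patch potential model.
One mode can be made arbitrarily quiet with no loss of confinement at fixed $d$.
Two modes can be made arbitrarily quiet at fixed confinement, and three cannot.
The suppression multiplies the gains from cooling and cleaning, and is paid for by added noise in modes that the gate need not use.
All results are calculated analytically.
We report no measurement, and the absolute heating rates quoted for the new traps are projections.

We place the ion at the origin, and take the electrodes to be smooth conductors held at fixed potentials.
Let $G(\bm r_0,\bm r)$ be the Dirichlet Green function of the vacuum region, with $\nabla^2G=-\delta(\bm r-\bm r_0)$.
Let $\bm n$ be the normal pointing into the metal, and $P=-\partial_nG$ the Poisson kernel.
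We define
\[
u_i(\bm r)=\left.\frac{\partial G}{\partial r_{0i}}\right|_{\bm r_0=0},\qquad
\sigma_i=-\partial_nu_i=\left.\frac{\partial P}{\partial r_{0i}}\right|_{\bm r_0=0},
\]
so that $u_i$ is the potential of a unit dipole at the ion.
A patch potential $\delta\phi$ produces the field $-\int\sigma_i\,\delta\phi\,dA$ along direction $i$.
Let $S_\phi(\bm r,\bm r')$ be its cross-spectral density at the secular frequency $\omega$, and $S_0=\sup_{\bm r}\int|S_\phi|\,dA'$.
Since $2|\sigma_i\sigma_i'|\le\sigma_i^2+\sigma_i'^2$, the field noise obeys
\begin{equation}\label{Eq:Lambda}
S_{E,i}\le S_0\Lambda_i,\qquad \Lambda_i=\int\sigma_i^2\,dA .
\end{equation}
The heating rate of an ion of charge $q$ and mass $m$ is $q^2S_{E,i}/4m\hbar\omega$\cite{Turchette:00}.
Equality holds in Eq.~(\ref{Eq:Lambda}) for small independent patches of uniform strength, for which $\Lambda_i$ is the geometric factor of Ref.~\cite{Low:11}.
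Material, temperature and surface treatment enter only through $S_0$.
Above a plane, the quietest directions are parallel to the surface, and have\cite{Low:11}
\[
\Lambda_0=\frac{3}{32\pi d^4}.
\]
This value holds for every gapless surface-electrode layout, and is our benchmark.

To measure confinement, let $\phi$ be the potential with the RF electrodes at $1$ and all others at $0$.
Let $Q$ be the largest value of $|\partial_i^2\phi(0)|$ over all directions.
A drive of amplitude $V$ and frequency $\Omega$ gives $\omega\approx qVQ/\sqrt2m\Omega$.
Linear surface-electrode traps have $Q\le1/\pi d^2$\cite{Wesenberg:08}.
Indeed, with $\zeta=x+iz$, the half plane is a conformal image of the disc $|\tau|<1$ with $\zeta\approx2d\tau$ near the ion.
The quadrupole Fourier coefficient of boundary values in $[0,1]$ is at most $2/\pi$, and two opposite quarter circles attain it.

Our first trap consists of four infinite round wires of radius $a\le d/10$, parallel to $y$, with their axes in the plane $z=0$.
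The RF wires are at $x=\pm R$, where $R=d+a$, and the grounded wires are at $x=\pm3R$.
The ion sits in the electrode plane, as in the ring and hole traps of Ref.~\cite{Brewer:92}.
To find $Q$, consider $\phi_0=\ln|\zeta^2-9R^2|-\ln|\zeta^2-R^2|$.
It equals $\ln(4R/a)$ on the RF wires and $\ln(3a/4R)$ on the grounded wires, in each case to within $1.3a/R$.
By the maximum principle, $\phi$ differs from $[\phi_0-\ln(3a/4R)]/L$ by at most $M=1.3a/RL$, where $L=\ln(16R^2/3a^2)$.
A harmonic function bounded by $M$ in a disc of radius $d$ has second derivatives of at most $8M/\pi d^2$ at the center.
Expanding $\phi_0$ to second order then gives
\begin{equation}\label{Eq:Q}
Q=\frac{16}{9R^2L}(1+\eta),\qquad |\eta|<\frac{3a}{d}.
\end{equation}
Thinning the wires therefore weakens the trap only logarithmically.

The noise along $z$ falls much faster.
The wire axes lie in the nodal plane of a $z$ dipole, so that the dipole polarizes each wire without inducing a line charge on it.
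The density $\sigma_z$ then stays bounded as $a\to0$, while the area in Eq.~(\ref{Eq:Lambda}) vanishes.
To make this exact we need a comparison rule, valid for any electrodes symmetric under $z\to-z$.
For such electrodes $u_z$ is odd in $z$.
For $z>0$, it is the limit as $\epsilon\to0$ of $1/2\epsilon$ times the Green function of the upper half of the vacuum region, with its source at height $\epsilon$.
It is therefore nonnegative there, and decreases when metal is added symmetrically.
At a surface point common to both configurations $u_z$ vanishes in both, so $|\sigma_z|$ decreases as well.
It follows that $\Lambda_z$ for a union of symmetric conductors is at most the sum of the values for each conductor alone.

For one wire with its axis at distance $R$, separation of variables in cylindrical coordinates gives
\[
P=\frac{1}{4\pi^2a}\sum_{l=-\infty}^{\infty}\int dk\,e^{il(\theta-\theta_0)+ik(y-y_0)}\frac{K_l(|k|R)}{K_l(|k|a)},
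\]
where $K_l$ is the modified Bessel function.
The $z$ derivative at the ion is $\pm R^{-1}\partial/\partial\theta_0$, and Parseval's theorem yields
\begin{equation}\label{Eq:Bessel}
\Lambda_z=\frac{1}{\pi^2aR^2}\sum_{l\ge1}l^2\int_0^\infty\left[\frac{K_l(kR)}{K_l(ka)}\right]^2dk .
\end{equation}
Let $f_l(t)=t^lK_l(t)/[2^{l-1}(l-1)!]$.
Because $(t^lK_l)'=-t^lK_{l-1}$ and $0<K_{l-1}\le K_l$, we have $e^{-t}\le f_l(t)\le f_l(0)=1$.
Also $e^tK_l(t)$ is decreasing, so $K_l(kR)\le e^{-ka}K_l(kd)$.
Together these give
\begin{equation}\label{Eq:Ratio}
\frac{K_l(kR)}{K_l(ka)}\le\left(\frac ad\right)^lf_l(kd).
\end{equation}
Tabulated integrals\cite{GR} give $\int_0^\infty f_1^2\,dt=3\pi^2/32$, and $\int_0^\infty f_l^2\,dt\le\int_0^\infty f_l\,dt=\sqrt\pi\,\Gamma(l+\frac12)/\Gamma(l)\le\sqrt{\pi l}$.
For $a\le d/10$, Eq.~(\ref{Eq:Bessel}) is therefore at most $(3a/32R^2d^3)(1+12a^2/d^2)$, which is less than $3a/32d^5$.
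By the comparison rule, any set of such wires at distances $d_j\ge d$ has
\begin{equation}\label{Eq:Main}
\frac{\Lambda_z}{\Lambda_0}\le\pi\frac ad\sum_j\left(\frac{d}{d_j}\right)^5 .
\end{equation}
For the four-wire trap, the right side is below $6.31\,a/d$.

Table~\ref{Tab:Gain} lists the resulting suppression.
Since the four-wire trap is weaker than the best surface-electrode trap, we also compare it with a surface trap enlarged until the two have the same $Q$.
Every ion of a chain along $y$ lies in the mirror plane, so the bound applies at each ion, and the transverse $z$ modes can carry the gates\cite{Zhu:06}.

\begin{table}
\caption{\label{Tab:Gain}Confinement and noise suppression in the four-wire trap, from Eqs.~(\ref{Eq:Q}) and (\ref{Eq:Main}).
The last two columns are lower bounds on the suppression along $z$, relative to the quietest direction of an optimal linear surface-electrode trap, which has $Qd^2=0.318$.}
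\begin{ruledtabular}
\begin{tabular}{ccccc}
$d/a$ & $2a$ at $d=150~\mu\text{m}$ & $Qd^2$ & Equal $d$ & Equal $Q$\\
\hline
$100$ & $3~\mu\text{m}$ & $0.16$ & $15$ & $3.7$\\
$300$ & $1~\mu\text{m}$ & $0.135$ & $47$ & $8.3$\\
$1500$ & $0.2~\mu\text{m}$ & $0.109$ & $237$ & $27$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The logarithmic loss of confinement can be removed altogether.
The map $\zeta=2d\tau/(1+\tau^2)$ takes the disc to the exterior of the two sheets $z=0$, $|x|\ge d$.
It takes two opposite quarter circles to the strips $d<|x|<\sqrt2d$.
With RF on these strips and the rest grounded, the sheets therefore have exactly $Q=1/\pi d^2$.
We replace them by wires centered at $x=\pm(d+a+jp)$, $j=0,1,\ldots$, each held at the potential of the sheet at its axis.
Choosing the pitch $p=d/\ln^2(d/a)$, we find that as $a\to0$ at fixed $d$,
\begin{equation}\label{Eq:Grid}
\frac{\Lambda_z}{\Lambda_0}\le2\pi\left(\frac ad+\frac{a}{4p}\right)\to0,\qquad Q\to\frac{1}{\pi d^2}.
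\end{equation}
The first statement follows from Eq.~(\ref{Eq:Main}) on bounding the sum by its first term plus an integral.
The second expresses the familiar screening by a fine grid\cite{Chapman:15}, which we now verify for this geometry.

Take a point $x_0$ on a sheet, and a closed disc of radius $b$ around it that contains no electrode edge.
For small $p$, all wires meeting the disc have the same potential $\phi_*$.
Let $x_1$ be the axis of one of them, and set
\[
g=\frac p\pi\ln\frac{|2\sin[\pi(\zeta-x_1)/p]|}{1-e^{-2\pi a/p}}
=|z|+\frac p\pi\ln\frac{|1-t|}{1-e^{-2\pi a/p}},
\]
where $t=e^{2\pi i(x-x_1+i|z|)/p}$.
Outside the wires $g$ is harmonic and $|\ln t|\ge2\pi a/p$.
Since $|\ln t|\le-\ln(1-|1-t|)$ whenever $|1-t|<1$, we have $1-e^{-2\pi a/p}\le|1-t|\le2$.
Hence $0\le g-|z|=O[p\ln(p/a)]$, which tends to zero.
The harmonic function
\[
B=\frac{(x-x_0)^2-z^2}{b^2}+\frac{2g}{b}
\]
is nonnegative on the wires and at least $1$ on the rim of the disc.
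The maximum principle gives $|\phi-\phi_*|\le B$ in the disc.
Any limit of the bounded harmonic functions $\phi$ thus takes the boundary values of the solid sheets, except possibly at the four edges.
There is only one bounded harmonic function with these values, so $\phi$ converges to it near the ion, together with its derivatives.
This proves Eq.~(\ref{Eq:Grid}).

The suppression survives bends, junctions and wire ends.
Suppose that an electrode is a union of balls of radius $a$ centered in the plane $z=0$.
A single ball centered at $\bm c$ has $P=(|\bm r_0-\bm c|^2-a^2)/4\pi a|\bm r_0-\bm r|^3$.
Differentiating, and using $|\bm c|\le r+a$ and the comparison rule, we obtain
\begin{equation}\label{Eq:Network}
\Lambda_z\le\frac{9}{16\pi^2}\left(1+\frac{2a}{d}\right)^2\int\frac{n_z^2}{r^6}\,dA .
\end{equation}
Leads and DC electrodes made of such wire therefore also contribute in proportion to $a$.
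A spherical enclosure of radius $D$, which can hide the supports, has $\sigma_z=3n_z/4\pi D^3$ when empty.
It adds at most $8(d/D)^4\Lambda_0$, or $8\times10^{-4}\Lambda_0$ for $D=10d$.

Two modes are protected when the electrodes lie on the intersection of two mirror planes.
Consider a needle trap\cite{Deslauriers:06} made of two wires with hemispherical tips, which occupy $|y|\ge d$ along the axis of a grounded tube of radius $D=d(d/a)^{1/3}$.
The tube contributes $O(D^{-4})$ by scaling, and Eq.~(\ref{Eq:Network}) gives, as $a/d\to0$,
\[
\Lambda_x=\Lambda_z\le\frac{9a}{40\pi d^5}\,[1+o(1)].
\]
To bound $Q$, we continue $\phi$ by its constant values inside the metal.
We write $\phi^b$ for the harmonic function in the ball $r<b$ that agrees with $\phi$ on $r=b$.
Projection onto the Legendre polynomial $P_2$ shows that any $f$ harmonic in this ball obeys
\begin{equation}\label{Eq:Hessian}
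|\partial_i^2f(0)|\le10\,\langle|f|\rangle_b/b^2,
\end{equation}
where the brackets denote the mean over $r=b$.
The potential $\phi$ lies below that of an unbroken coaxial line.
The charge density $s=\partial_n\phi\ge0$ on the needles is therefore at least $1/[a\ln(D/a)]$ on their shafts.
Using the Green function of the ball $r<D$,
\begin{align*}
\partial_y^2\phi(0)&=\partial_y^2\phi^D(0)+\int_{r<D}\frac{s\,P_2(y/r)}{2\pi}\left(\frac1{r^3}-\frac{r^2}{D^5}\right)dA\\
&\ge\frac{1-o(1)}{d^2\ln(D/a)}-\frac{10}{D^2}.
\end{align*}
By symmetry the origin is an RF null, and the transverse curvatures have half this magnitude.
We conclude that
\begin{equation}\label{Eq:Needle}
\frac{\Lambda_x}{Q^2}=\frac{\Lambda_z}{Q^2}=O\!\left(\frac ad\ln^2\frac da\right)\to0 .
\end{equation}
These ratios are unchanged by rescaling the trap, so both modes become arbitrarily quiet at any prescribed $Q$.

No geometry does the same for three modes.
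Let $\Lambda=\Lambda_x+\Lambda_y+\Lambda_z$.
We show that there is a constant $c>0$ such that, for electrodes of any shape and for every direction $i$,
\begin{equation}\label{Eq:Limit}
\Lambda_i\,\Lambda\ge c\,Q^4 .
\end{equation}
Summing over $i$ gives the floor $\Lambda\ge\sqrt{3c}\,Q^2$.
Moreover, $\Lambda_i\to0$ at fixed $Q$ forces $\Lambda\to\infty$.
The proof compares both sides of Eq.~(\ref{Eq:Limit}) with a length $\lambda$ set by the image field of a dipole.
We make no attempt to optimize $c$, and write $C$ for constants independent of the geometry.

Continue $u_i$ by zero inside the metal, and write $u_i=r_i/4\pi r^3-w_i$.
Then $w_i$ is the Coulomb potential of $\sigma_i$, and $H_{ij}=\partial_jw_i(0)$ is symmetric because $G$ is.
In terms of the positive quadratic form $W[\nu]=\iint\nu\nu'\,dA\,dA'/4\pi|\bm r-\bm r'|$, we define
\[
\lambda^{-3}=\operatorname{tr}H=\sum_iW[\sigma_i]=\sum_i\int|\nabla w_i|^2\,dV .
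\]
The three expressions agree since each equals $\sum_i\int\sigma_ir_i\,dA/4\pi r^3$.

We first bound $Q$ by $\lambda$.
Let $\mu=\int P\,r^{-3}dA$, with $P$ evaluated at $\bm r_0=0$, and take the trial charges $\nu_i=Pr_i/r^2$.
On the metal, the Coulomb potential of $P$ is $1/4\pi r$.
Since $\bm r\cdot\bm r'/r^2r'^2\le(r^{-2}+r'^{-2})/2$, it follows that $\sum_iW[\nu_i]\le\mu/4\pi$.
Also $\sum_i\int\nu_iw_i\,dA=\mu/4\pi$.
Expanding $\sum_iW[\sigma_i-\nu_i]\ge0$ gives $\mu\le4\pi\lambda^{-3}$.

Now let $\psi$ be harmonic in the vacuum part of the ball $r<2b$, equal to $1$ on and inside the metal and to $0$ on the rest of the sphere.
The maximum principle gives $|\phi-\phi^{2b}|\le\psi$, and also $\psi(0)\le\int_{r\le2b}P\,dA\le8b^3\mu$.
Since $\psi$ is superharmonic in the ball, $\langle\psi\rangle_b\le\psi(0)$.
By Eq.~(\ref{Eq:Hessian}), the curvatures of $\phi^b$ and $\phi^{2b}$ at the ion differ by at most $80b\mu$.
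We sum over $b=\lambda/2,\lambda/4,\ldots$, noting that $\phi^b=\phi$ once $b<d$, and obtain
\begin{equation}\label{Eq:Qlambda}
Q\le\frac{10}{\lambda^2}+80\lambda\mu\le\frac{10+320\pi}{\lambda^2}.
\end{equation}

We next bound the noise by $\lambda$, using a multiplier of the Rellich type\cite{Rellich:40}.
Fix $i$ and define
\[
h=\bm r\cdot\nabla u_i+\sum_j(r_i\partial_j-r_j\partial_i)u_j .
\]
Dilations and rotations preserve Laplace's equation, so $h$ is harmonic.
The free dipole parts of the two terms are $\mp2r_i/4\pi r^3$, and cancel.
Thus $h$ is regular at the ion, where the symmetry of $H$ gives $h=-r_i\lambda^{-3}+O(r^2)$.
On the metal $\partial_ku_j=-\sigma_jn_k$, so that
\[
h=-\left[(\bm r\cdot\bm n)\,\bm\sigma+\bm\sigma\times(\bm r\times\bm n)\right]_i .
\]
The two vectors are orthogonal, which gives $|h|\le r|\bm\sigma|$.
Let $\chi(r/b)$ be a smooth cutoff that falls from $1$ at $r=b$ to $0$ at $r=2b$.
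We apply Green's representation to $\chi h$, differentiate at the ion, and integrate by parts once, using $u_i=0$ on the metal:
\begin{multline}\label{Eq:SumRule}
-\lambda^{-3}=\int\chi\,\sigma_ih\,dA\\
+\int h\left(u_i\nabla^2\chi+2\nabla\chi\cdot\nabla u_i\right)dV .
\end{multline}
By the Cauchy-Schwarz inequality, the surface term is at most $2b\sqrt{\Lambda_i\Lambda}$ in magnitude.

It remains to show that the volume term is small.
Hardy's inequality gives $\int|\bm w|^2r^{-2}dV\le4\lambda^{-3}$.
The function $|\bm u|$ is subharmonic away from the ion, so averaging over balls of radius $\lambda/2$ gives $|\bm u|\le C\lambda^{-2}$ on $r=\lambda$.
As $\bm u$ vanishes at infinity, the maximum principle gives $|\bm u|\le C/\lambda r$ for all $r\ge\lambda$.
For any smooth $\xi$ supported in a shell that excludes the ion, integration by parts gives $\int\xi^2|\nabla\bm u|^2dV\le4\int|\bm u|^2|\nabla\xi|^2dV$.
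For $b\ge2\lambda$, we take $\xi=1$ on $b<r<2b$ and $\xi=0$ outside $b/2<r<4b$, and find
\[
\int_{b<r<2b}\left(|\nabla\bm u|^2+b^{-2}|\bm u|^2\right)dV\le\frac{C}{\lambda^2b}.
\]
Since $|h|\le Cr|\nabla\bm u|$, Eq.~(\ref{Eq:SumRule}) implies
\[
\lambda^{-3}\le2b\sqrt{\Lambda_i\Lambda}+\frac{C}{\lambda^2b},
\]
where we may take $C\ge1$.
Choosing $b=2C\lambda$ gives $\sqrt{\Lambda_i\Lambda}\ge1/8C\lambda^4$.
With Eq.~(\ref{Eq:Qlambda}), this proves Eq.~(\ref{Eq:Limit}).

The four-wire trap meets this limit up to a constant and logarithms.
Harnack's inequality gives $|\bm\sigma|\le3P/d$, and $P$ on each wire is at most its value for that wire alone.
Parseval's theorem, Eq.~(\ref{Eq:Ratio}) and $K_0(kR)/K_0(ka)\le e^{-kd}$ give $\int P^2dA=O(1/ad)$.
Hence $\Lambda_z\Lambda=O(d^{-8})=O(Q^4L^4)$.

To convert the geometric factors into heating rates, we assume that the wires have the same $S_0$ as an existing chip, and that the patches on that chip are small.
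The total noise measured above the chip then bounds $S_0$ from above.
We keep the ion, the frequency and $d$ unchanged, and take the four-wire trap with $d/a=300$.
The annealed silver of Ref.~\cite{Labaziewicz:08} then gives a patch heating rate along $z$ below $0.05~\text{quanta/s}$.
The gold of Ref.~\cite{Jain:24} gives $S_{E,z}<8\times10^{-18}~\text{V}^2/\text{m}^2/\text{Hz}$, or about $0.002~\text{quanta/s}$.
Matching the confinement of an optimal $150~\mu\text{m}$ surface-electrode trap driven at $250~\text{V}$ takes about $590~\text{V}$.
The field on the wires is then $V/aL\approx9\times10^7~\text{V/m}$.
This field rises as the wires are thinned, and will limit the suppression in practice.

We have only estimated the cost in the other modes.
Keeping the $l=0$ term for the two RF wires, ignoring their mutual screening, and setting $K_0(ka)\approx\ln(d/a)$ gives $\Lambda_x/\Lambda_0\approx\pi(d/a)/\ln^2(d/a)$.
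This is about $30$ for $d/a=300$, and the same estimate for $y$ is three times smaller.
A mode tilted from $z$ toward $x$ by an angle $\beta$ has the geometric factor $\Lambda_z\cos^2\beta+\Lambda_x\sin^2\beta$, so its axis should be aligned to about $1^\circ$.
Johnson noise from the filters and noise from the voltage sources do not drive the aligned mode, because $\sigma_z$ integrates to zero over each electrode.
The directionality of such voltage noise is well known\cite{Schindler:15}.
Vibration is not suppressed: a displacement $\delta z$ of the wires acts as a field $m\omega^2\delta z/q$.
Reaching the lower of the two projections requires displacement noise at the secular frequency below about $10^{-16}~\text{m}/\sqrt{\text{Hz}}$.
Whether suspended wires can be kept this still, and as cold and clean as a chip, must be settled by experiment.

The method is best suited to small traps, which need little voltage.
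At fixed curvature $VQ$ and fixed surface field $V/aL$, Eq.~(\ref{Eq:Q}) allows $a\propto d^2$, so that the noise along $z$ grows only as $d^{-3}$ under miniaturization.
For $d=10~\mu\text{m}$ and a secular frequency of $10~\text{MHz}$, Ref.~\cite{Labaziewicz:08} extrapolated a rate of about $1000~\text{quanta/s}$.
Four wires of $100~\text{nm}$ diameter, driven with $36~\text{V}$ at $100~\text{MHz}$, would lower this figure to about $30~\text{quanta/s}$ with the same surface.
By Eq.~(\ref{Eq:Limit}), unlimited gains in all three modes at fixed $Q$ can come only from quieter surfaces, or from electrodes that are not held at fixed potential at the secular frequency.

\end{document}
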